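\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\GZ}{\mathscr{G}\mathscr{Z}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Oinf}{\mathcal{O}^{\infty}}
\newcommand{\Mod}{\text{-}\mathrm{Mod}}
\DeclareMathOperator{\Hom}{Hom}
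\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\pd}{proj.dim}
\DeclareMathOperator{\gld}{gl.dim}

\title{Extension Fullness without Flatness and the Global Dimension\\ of Blocks of Gelfand--Zeitlin and Whittaker Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\fa$ be a finite-dimensional solvable Lie subalgebra of a left Noetherian complex algebra $A$, such that the $\fa$-finite vectors of every $A$-module form a submodule. We show that the category of locally $\fa$-finite $A$-modules is extension full in the category of all $A$-modules. This contains the theorems of Coulembier and Mazorchuk on Gelfand--Zeitlin and Whittaker modules. We also determine the global dimension of every block of these two categories.
\end{abstract}

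\section{Introduction}

Many categories of representations are cut out of a module category by asking that some subalgebra acts locally finitely. Such a category usually has no projective objects, so one would like to compute its extensions in the ambient category. A full Abelian subcategory $\mathcal B$ of an Abelian category $\mathcal A$, with exact inclusion, is called \emph{extension full} if the natural maps $\Ext^d_{\mathcal B}(M,N)\to\Ext^d_{\mathcal A}(M,N)$ are bijective for all $M,N\in\mathcal B$ and $d\ge0$.

Coulembier and Mazorchuk established this property for thick category $\mathcal O$ in \cite{CM1}. In \cite{CM2} they did so for the category $\GZ$ of Gelfand--Zeitlin $\mathfrak{gl}_n$-modules and for the category $\W$ of Whittaker modules over a semi-simple Lie algebra $\g$. Both proofs in \cite{CM2} use that the enveloping algebra is free over the relevant subalgebra. This is a deep fact in the first case, and it is lost on passing to quotient algebras. Related questions were studied for nilpotent modules over Lie algebras in \cite{LL} and for abstract torsion classes in \cite{VY}.

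Our first result shows that no flatness is needed. Let $A$ be an associative unital $\C$-algebra and $\fa\subset A$ a finite-dimensional subspace closed under commutators. Denote by $\widehat\F(A,\fa)$ the category of $A$-modules on which $U(\fa)$ acts locally finitely, and by $\F(A,\fa)$ its full subcategory of finitely generated modules. Consider the following Harish-Chandra type condition:
\begin{equation}\tag{HC}\label{HC}
\text{in every $A$-module, the vectors $v$ with $\dim U(\fa)v<\infty$ form an $A$-submodule.}
\end{equation}

\begin{mainthm}\label{thmA}
If $A$ is left Noetherian, $\fa$ is solvable and \eqref{HC} holds, then $\F(A,\fa)$ and $\widehat\F(A,\fa)$ are extension full in the category $A\Mod$ of all $A$-modules.
\end{mainthm}

None of the three assumptions can be omitted, see Subsection~\ref{ssharp}. Theorem~\ref{thmA} contains both main theorems of \cite{CM2}. It extends them to all quotients of the enveloping algebra, to Noetherian Galois orders, to orthogonal Lie algebras and to Lie superalgebras, see Corollary~\ref{corapp}.

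The application given in \cite{CM2} concerns global dimension. The block of $\GZ$ containing the trivial module has global dimension $n^2$, and strongly generic blocks have global dimension $\frac{n(n+1)}2$. The other blocks were not treated. Since then the blocks of $\GZ$ have been described by means of KLRW algebras \cite{KTWWY,We,SW}, and the Gelfand--Kirillov dimensions of the integral simple modules have been computed for $n=3,4$ in \cite{SW}. We give a formula for the global dimension of an arbitrary block.

A block $\GZ_\Omega$ is specified by a complex tableau $(x_{ki})_{1\le i\le k\le n}$, taken up to permutations within rows and integer shifts of the entries in the rows $k<n$. For $c\in\C/\Z$, let $v^c_k$ be the number of entries of row $k$ which lie in $c$. Let $p^c$ be the partition of $v_n^c$ formed by the multiplicities of the entries of row $n$ which lie in $c$. Call a partition $\pi$ of $v^c_n$ \emph{$c$-admissible} if
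\begin{equation}\label{adm}
\pi\trianglerighteq p^c\qquad\text{and}\qquad \sum_{j>n-k}\pi_j\le v_k^c\quad\text{for }1\le k<n,
\end{equation}
where $\trianglerighteq$ is the dominance order. The one-row partition is $c$-admissible. So is the meet of two $c$-admissible partitions, since its partial sums are the minima of their partial sums. Hence there is a smallest $c$-admissible partition $\pi^c$. Put $\mathbf a(\pi)=\sum_j(j-1)\pi_j$.

\begin{mainthm}\label{thmB}
Every module in $\GZ$ has the same projective dimension in $\GZ$ as in $U(\mathfrak{gl}_n)\Mod$. For every block we have
\[
\gld(\GZ_\Omega)=n^2-\min_L\GK L=\frac{n(n+1)}2+\sum_{c\in\C/\Z}\mathbf a(\pi^c),
\]
where $L$ runs through the simple objects of $\GZ_\Omega$.
\end{mainthm}

For $\W$, it is shown in \cite{CM2} that the block of the trivial module has global dimension $\dim\g$, and blocks with one simple object are expected there to have smaller global dimension. The closest further result we know is that the global dimension of a singular block of the ordinary category $\mathcal O$ is given by Lusztig's $\mathbf a$-function, see \cite{CM3}. Our third result covers all Whittaker characters and all central characters, including singular and non-integral ones. The notation is explained in Sections~\ref{sHC} and~\ref{sW}.

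\begin{mainthm}\label{thmC}
For every block $\mathscr B$ of $\W$ we have
\[
\gld(\mathscr B)=\dim\g-\min_L\GK\big(U(\g)/\Ann L\big)=\dim\h+2\max_\nu\mathbf a(w_\nu).
\]
Here $L$ runs through the simple objects of $\mathscr B$, and $\nu$ runs through the $\chi$-antidominant weights with $L(\nu,\chi)\in\mathscr B$, where $\chi$ is the Whittaker character of $\mathscr B$.
\end{mainthm}

In particular, a block with one simple object has global dimension $\dim\h$, which confirms the above expectation.

Section~\ref{sE} contains the proof of Theorem~\ref{thmA}. In Section~\ref{sHC} we prepare the necessary material on primitive ideals and Harish-Chandra bimodules. Theorems~\ref{thmB} and~\ref{thmC} are proved in Sections~\ref{sGZ} and~\ref{sW}.

\section{Extension full subcategories}\label{sE}

\subsection{A criterion}

Extensions are understood in the sense of Yoneda. Projective and global dimensions in an Abelian category are defined by the vanishing of extensions. The following criterion is well known, cf.\ \cite[Proposition~3.1.16]{BBD}.

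\begin{lemma}\label{crit}
Let $\mathcal B$ be a full Abelian subcategory of $\mathcal A$ with exact inclusion. Assume that, for all $M,N\in\mathcal B$ and $d>0$, each element of $\Ext^d_{\mathcal A}(M,N)$ is killed by some epimorphism $M'\to M$ in $\mathcal B$. Then $\mathcal B$ is extension full in $\mathcal A$. The same holds if each such element is killed by some monomorphism $N\to N'$ in $\mathcal B$.
\end{lemma}

\begin{proof}
We show by induction on $d$ that the maps $\iota^d\colon\Ext^d_{\mathcal B}\to\Ext^d_{\mathcal A}$ are bijective. The case $d=0$ is clear. An extension is killed by an epimorphism $M'\to M$ with kernel $K$ if and only if it is in the image of the connecting map $\partial$ from $\Ext^{d-1}(K,N)$. Hence surjectivity of $\iota^{d-1}$ gives that of $\iota^d$.

Any $\zeta\in\Ext^d_{\mathcal B}(M,N)$ is killed by the last arrow $M'\to M$ of a sequence representing it, so $\zeta=\partial\eta$. If $\iota^d\zeta=0$, then $\iota^{d-1}\eta$ comes from $\Ext_{\mathcal A}^{d-1}(M',N)$. By induction, $\eta$ comes from $\Ext_{\mathcal B}^{d-1}(M',N)$, and thus $\zeta=0$. The last claim is dual.
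\end{proof}

\subsection{A substitute for flatness}

The next lemma is the key to Theorem~\ref{thmA}. Its proof combines two classical devices: Grothendieck's chain argument for Koszul homology \cite[Section~2]{Gr}, and the way representations are extended from an ideal in the proof of Ado's theorem.

\begin{lemma}\label{key}
Let $\fa$ be a finite-dimensional solvable Lie algebra and $\fr\supset[\fa,\fa]$ a nilpotent ideal. Let $X$ be a Noetherian module over a $\C$-algebra $A$, on which $\fa$ acts by $A$-endomorphisms. Then there are a finite-dimensional $\fa$-module $V$, on which $\fr$ acts nilpotently, and an epimorphism $V\to\C$ onto the trivial module such that
\[
H_i(\fa,X\otimes V)\to H_i(\fa,X)\quad\text{is zero for all }i>0.
\]
\end{lemma}

\begin{proof}
We use induction on $\dim\fa$, the case $\fa=0$ being trivial. Write $\fa=\fa'\oplus\C z$ with $\fa'\supset[\fa,\fa]$. If $\fr\ne\fa$, we choose $\fa'\supset\fr$. Put $\fr'=\fr\cap\fa'$. For an $\fa$-module $Y$, the Hochschild--Serre spectral sequence gives natural exact sequences
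\begin{equation}\label{HS}
0\to H_i(\fa',Y)/zH_i(\fa',Y)\to H_i(\fa,Y)\to H_{i-1}(\fa',Y)^z\to0.
\end{equation}
We deal with the two outer terms in turn.

Let $V_0\to\C$ be given by the induction hypothesis for $\fa'$, $\fr'$ and $X$. The ideal $K=\Ann V_0+\fr'U(\fa')$ of $U(\fa')$ kills all composition factors of $V_0$, so $K^qV_0=0$ for some $q\geq 1$. As $U(\fa')$ is Noetherian, $V_1=U(\fa')/K^q$ is finite-dimensional. The derivation $\operatorname{ad}z$ maps $U(\fa')$ into $\fr'U(\fa')\subset K$ and hence preserves $K^q$. Thus $V_1$ is an $\fa$-module, with $\fa'$ acting by left multiplication and $z$ by $\operatorname{ad}z$.

The ideal $\fr'$ acts nilpotently on $V_1$. If $\fr=\fa$, then so does $z$. By Lie's theorem, $\fr$ acts nilpotently on $V_1$ in all cases. The augmentation $V_1\to\C$ is $\fa$-linear and, as a map of $\fa'$-modules, factors through $V_0\to\C$. Therefore $X\otimes V_1\to X$ induces zero on the left term of \eqref{HS} for $i>0$.

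The $A$-module $H=\bigoplus_iH_i(\fa',X\otimes V_1)$ is Noetherian and $z$ acts on it by an endomorphism. Choose $r$ such that $z^r$ and $z^{r+1}$ have the same kernel on $H$. Let $V_2=\C[t]/(t^{r+1})$, where $\fa'$ acts by zero and $z$ by $-t$. If $\sum_jh_j\otimes t^j\in H\otimes V_2$ is killed by $z$, then $zh_0=0$ and $zh_j=h_{j-1}$ for $j\geq1$. Hence $z^{r+1}h_r=0$, and so $h_0=z^rh_r=0$. This means that the map $X\otimes V_1\otimes V_2\to X\otimes V_1$ given by $t\mapsto0$ induces zero on the right term of \eqref{HS}. It follows that $V=V_1\otimes V_2$ has the required properties.
\end{proof}

\begin{corollary}\label{tor}
Let $R=U(\fa)$ with $\fa$ solvable, and let $X$ be an $A$-$R$-bimodule which is Noetherian over $A$. For every finite-dimensional $R$-module $V$ there is an epimorphism $V'\to V$ of finite-dimensional $R$-modules which induces zero on $\Tor_i^R(X,-)$ for all $i>0$.
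\end{corollary}

\begin{proof}
Make $X$ a left $\fa$-module by $a\cdot x=-xa$. Then $\Tor^R_i(X,V)\cong H_i(\fa,X\otimes V)$, naturally in $V$. Now apply Lemma~\ref{key} to $X\otimes V$ and $\fr=[\fa,\fa]$.
\end{proof}

\subsection{The main result}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Write $R=U(\fa)$, $m=\dim\fa$, $\F=\F(A,\fa)$ and $\widehat\F=\widehat\F(A,\fa)$. Both categories are closed under subquotients and finite direct sums. By \eqref{HC}, we have $A\otimes_RV\in\F$ for every finite-dimensional $R$-module $V$. We claim:
\begin{quote}
$(*)$ For $M\in\F$, $N\in\widehat\F$ and $d>0$, every $\xi\in\Ext^d_A(M,N)$ is killed by an epimorphism $M'\to M$ in $\F$.
\end{quote}

We work in the derived category of $A\Mod$. For an $R$-module $V$ we have a natural truncation triangle
\begin{equation}\label{tri}
T(V)\to A\otimes^{\mathbf L}_RV\to A\otimes_RV\to T(V)[1].
\end{equation}
The cohomology of $T(V)$ consists of the modules $\Tor_i^R(A,V)$, placed in degrees $-i$ for $1\le i\le m$.

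Choose a finite-dimensional $R$-submodule $V_0\subset M$ which generates $M$. By derived adjunction, the composition $A\otimes^{\mathbf L}_RV_0\to M\xrightarrow{\xi}N[d]$ corresponds to some $\eta\in\Ext^d_R(V_0,N)$. Since $\Ext^d_R(V_0,-)$ commutes with directed unions, $\eta$ comes from $\Ext^d_R(V_0,N_0)\cong\Tor^R_d(N_0^*,V_0)^*$ for a finite-dimensional $R$-submodule $N_0\subset N$. Corollary~\ref{tor}, applied to the $\C$-$R$-bimodule $N_0^*$, gives an epimorphism $V_1\to V_0$ of finite-dimensional modules which kills $\eta$. Applying the same corollary $m$ times to the bimodule $A$, we get epimorphisms
\[
V_{m+1}\to V_m\to\dots\to V_1
\]
of finite-dimensional modules, each inducing zero on $\Tor^R_i(A,-)$ for $i>0$.

Let $\xi_j\colon A\otimes_RV_j\to N[d]$ be the pullback of $\xi$. By the choice of $V_1$ and by \eqref{tri}, the map $\xi_1$ factors through $A\otimes_RV_1\to T(V_1)[1]$. Hence $\xi_{m+1}$ factors through $T(V_{m+1})[1]\to T(V_1)[1]$. This last map is a composition of $m$ maps which are zero on cohomology, between complexes whose cohomology lies in the same $m$ consecutive degrees. Such a composition vanishes, by the usual induction on truncations. So $\xi_{m+1}=0$, which proves $(*)$. By Lemma~\ref{crit}, $\F$ is extension full.

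By \eqref{HC}, taking $\fa$-finite vectors is right adjoint to the inclusion of $\widehat\F$ in $A\Mod$. Hence $\widehat\F$ has enough injective objects. Let $E$ be one of them. Using $(*)$, the long exact sequence and induction on $d$, we get $\Ext^d_A(M,E)=0$ for all $M\in\F$ and $d>0$. Every $M\in\widehat\F$ is the union of a continuous well-ordered chain of submodules with successive quotients in $\F$. By the Auslander--Eklof lemma, the vanishing extends to all $M\in\widehat\F$. Now the second part of Lemma~\ref{crit} applies to $\widehat\F$.
\end{proof}

\subsection{Examples and the role of the assumptions}\label{ssharp}

Following \cite{DFO}, a commutative subalgebra $\Gamma\subset A$ is a \emph{Harish-Chandra subalgebra} if each $\Gamma u\Gamma$, for $u\in A$, is finitely generated as a left and as a right $\Gamma$-module. This holds for the Gelfand--Zeitlin subalgebra of $U(\mathfrak{gl}_n)$ and, more generally, for Galois orders over a Noetherian $\Gamma$, see \cite[Section~2]{FO}.

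\begin{corollary}\label{corapp}
In each of the following cases, the finitely generated $A$-modules which are locally finite over the subalgebra $S$ form an extension full subcategory of $A\Mod$.
\begin{enumerate}[$(i)$]
\item $A$ is left Noetherian and $S$ is a finitely generated commutative Harish-Chandra subalgebra.
\item $A=U(\mathfrak{so}_n)$ and $S$ is generated by the centers of $U(\mathfrak{so}_k)$ for $2\le k\le n$.
\item $A=U(\g)$ for a finite-dimensional Lie superalgebra $\g$ with $\g_{\bar0}$ reductive and $\g_{\bar1}$ semi-simple over $\g_{\bar0}$, and $S=Z(\g_{\bar0})U(\n_+)$, where $\n_+$ is the derived algebra of a Borel subalgebra of $\g_{\bar0}$.
\end{enumerate}
The same is true after replacing $A$ by $A/I$ for any two-sided ideal $I$.
\end{corollary}

\begin{proof}
In $(i)$ and $(ii)$, let $\fa$ be spanned by finitely many generators of $S$. In $(iii)$, let it be spanned by $\n_+$ and finitely many generators of the center $Z(\g_{\bar0})$ of $U(\g_{\bar0})$. Condition \eqref{HC} is immediate in $(i)$. In $(ii)$ and $(iii)$ it follows by considering the action map $\g\otimes M\to M$. Indeed, tensoring with a finite-dimensional module preserves local finiteness over $\n_+$ and, by \cite{Ko}, over the center of the enveloping algebra of a reductive Lie algebra. Finally, all assumptions of Theorem~\ref{thmA} pass to quotients of $A$.
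\end{proof}

The two theorems of \cite{CM2} are $(i)$ for $A=U(\mathfrak{gl}_n)$ and $(iii)$ for $\g=\g_{\bar0}$ semi-simple. For subalgebras of Lie algebras we get a complete answer.

\begin{corollary}
Let $\fa\subset\g$ be finite-dimensional complex Lie algebras. Then $\F(U(\g),\fa)$ is extension full in $U(\g)\Mod$ if and only if $\fa$ is solvable.
\end{corollary}

\begin{proof}
Condition \eqref{HC} holds as above, so Theorem~\ref{thmA} gives one direction. Suppose that $\fa$ contains a semi-simple subalgebra $\mathfrak s\ne0$, and put $d=\dim\g$. Our inclusion factors through $\widehat\F(U(\g),\mathfrak s)$. There $\C$ has the projective resolution $U(\g)\otimes_{U(\mathfrak s)}\Lambda^\bullet(\g/\mathfrak s)$, of length less than $d$. However, $\Ext^d_{U(\g)}(\C,\Lambda^d\g)\neq0$ by Poincar\'e duality.
\end{proof}

\begin{remark}
The other two assumptions of Theorem~\ref{thmA} are needed as well.

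For \eqref{HC}, let $A=\mathrm{Mat}_3(U(\mathfrak{sl}_2))$ and let $\fa$ be spanned by $\operatorname{diag}(e,h,f)$. Under Morita equivalence, $\F(A,\fa)$ becomes the semi-simple category of finite-dimensional $\mathfrak{sl}_2$-modules, whereas $H^3(\mathfrak{sl}_2,\C)\ne0$.

For the Noetherian property, let $A=\C[z]\oplus E$ be the commutative algebra with square-zero ideal $E=\C[z^{\pm1}]/\C[z]$, and let $\fa=\C z$. As $E$ is divisible, it kills every locally finite module. So $\F(A,\fa)$ is the hereditary category of finite-dimensional $\C[z]$-modules. But the exact sequence $0\to\C\to A\xrightarrow{z}A\to\C\to0$ gives $\Ext^2_A(\C,\C)\ne0$.
\end{remark}

\section{Harish-Chandra bimodules}\label{sHC}

\textbf{Notation.} Let $\g=\n_-\oplus\h\oplus\n_+$ be semi-simple or equal to $\mathfrak{gl}_n$. Put $\fb_\pm=\h\oplus\n_\pm$ and $U=U(\g)$, and let $Z$ be the center of $U$. For a $U$-module $M$ put $\delta(M)=\GK(U/\Ann M)$. We write $M(\nu)$ for the Verma module of highest weight $\nu$, $L(\nu)$ for its simple top, and $I(\nu)=\Ann L(\nu)$.

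A weight $\nu$ is \emph{dominant} (resp.\ \emph{antidominant}) if $\langle\nu+\rho,\alpha^\vee\rangle$ is not a negative (resp.\ positive) integer for any positive root $\alpha$. Let $W_{[\nu]}$ be the integral Weyl group of $\nu$ and $\mathbf a$ Lusztig's function on it. Let $w_\nu\in W_{[\nu]}$ be the shortest element such that $w_\nu^{-1}\cdot\nu$ is antidominant.

A \emph{Harish-Chandra bimodule} is a finitely generated $U$-bimodule which, under the adjoint action, is a sum of finite-dimensional simple modules. It is finitely generated on either side.

\subsection{Dimensions and primitive ideals}

We use the following known results. In the first two, $M\ne0$ is a finitely generated $U$-module.

\begin{enumerate}[(D1)]
\item We have $\GK\Ext^j_U(M,U)\le\dim\g-j$ for all $j$, and $\Ext^j_U(M,U)\ne0$ for $j=\dim\g-\GK M$, see \cite[Chapter~2]{Bj}.
\item We have $\delta(M)\le2\GK M$ (Gabber and Joseph, see \cite[Chapter~9]{KL}).
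\item For a Harish-Chandra bimodule $X$, the Gelfand--Kirillov dimensions of $X$ as a left and as a right module coincide. They equal those of the quotients of $U$ by the left and by the right annihilator of $X$, see \cite[Kapitel~10]{Ja}.
\item We have $\delta(L(\nu))=2\dim\n_+-2\mathbf a(w_\nu)$ (Joseph and Lusztig, see \cite[Kapitel~10]{Ja} and \cite{BX}).
\end{enumerate}
Moreover, for $p=\pd_UM$, right exactness of $\Ext^p_U(M,-)$ gives
\begin{equation}\label{top}
\Ext^p_U(M,N)\cong\Ext^p_U(M,U)\otimes_UN\quad\text{for all }N,\qquad\text{and}\qquad\Ext^p_U(M,U)\ne0 .
\end{equation}

Let $\lambda$ and $\mu$ be dominant weights with integral difference (in $\Z^n$ for $\mathfrak{gl}_n$), with $\mu$ regular. Let $D_\lambda\subset W_{[\lambda]}$ consist of those $w$ which are longest in $wW_\lambda$, where $W_\lambda$ is the dot-stabilizer of $\lambda$. This set is a union of Kazhdan--Lusztig left cells. For $w\in D_\lambda$ we have $w_{w\cdot\lambda}=ww_0$, where $w_0$ is the longest element of $W_{[\lambda]}$. The next two results are due to Duflo, Joseph and Vogan, see \cite[Kapitel~5, 7 and~16]{Ja}.

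\begin{enumerate}[(P1)]
\item Each primitive ideal with the central character of $L(\lambda)$ equals $I(w\cdot\lambda)$ for some $w\in D_\lambda$. This ideal depends only on the left cell of $w$.
\item For $w\in D_\lambda$, there is a simple Harish-Chandra bimodule with integral adjoint weights, with left annihilator $I(w^{-1}\cdot\mu)$ and with right annihilator $I(w\cdot\lambda)$.
\end{enumerate}
The bimodule in (P2) is the ad-finite part of $\Hom_\C(M(\mu),L(w\cdot\lambda))$, with the two sides interchanged by the Chevalley anti-automorphism. We also record a standard observation.

\begin{lemma}\label{nonzero}
Let $L$ be a simple $U$-module and $X$ a simple Harish-Chandra bimodule with right annihilator $I=\Ann L$. Then $X\otimes_UL\ne0$.
\end{lemma}

\begin{proof}
The torsion part of $X$, as a right module over the prime Noetherian ring $U/I$, is a subbimodule. It is finitely generated on the left and hence is killed by one regular element. By simplicity and faithfulness, it is zero. So $X$ embeds into a free right $U/I$-module, see \cite[Chapter~7]{GW}. Consequently, the trace ideal $T\subset U/I$ of $X$ is non-zero, and $TL=L$. Thus a direct sum of copies of $X\otimes_UL$ maps onto $L$.
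\end{proof}

\subsection{Projective dimensions in thick category $\mathcal O$}

In this subsection $\g$ is semi-simple. Let $\mathcal{HC}$ be the category of Harish-Chandra bimodules. Let $\mathcal H$ be the full subcategory of those which are killed, on one and hence on both sides, by an ideal of finite codimension in $Z$. Objects of $\mathcal H$ have finite length and finite multiplicities for the adjoint action, see \cite{BG}.

\begin{proposition}\label{propH}
Let $0\ne X\in\mathcal H$ and let $p$ be the projective dimension of $X$ as a left $U$-module. Then $\pd_{\mathcal H}X=p$. Moreover, there is a simple $Y\in\mathcal H$ with $\Ext^p_{\mathcal H}(X,Y)\ne0$ and $\GK Y\le\dim\g-p$.
\end{proposition}

\begin{proof}
We first note that $\mathcal H$ is extension full in $\mathcal{HC}$. Let $Y\in\mathcal H$, say $Y\mathbf k=0$ for an ideal $\mathbf k\subset Z$ of finite codimension. Any element of $\Ext^d_{\mathcal{HC}}(-,Y)$ with $d>0$ is killed by some monomorphism $Y\to Y'$ in $\mathcal{HC}$. By the Artin--Rees lemma for centrally generated ideals, $Y\to Y'/Y'\mathbf k^r$ is still injective for large $r$. So Lemma~\ref{crit} applies.

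The bimodules $V\otimes U$, with $V$ finite-dimensional, are projective in $\mathcal{HC}$ and free as left modules. Resolve $X$ by such bimodules. We see that each $\Ext^i_U(X,Y)$, computed for left modules, is a locally ad-finite bimodule, and that
\[
\Ext^i_{\mathcal{HC}}(X,Y)\cong\Ext^i_U(X,Y)^{\operatorname{ad}\g}.
\]
This vanishes for $i>p$. By \eqref{top}, for $i=p$ it equals $(E\otimes_UY)^{\operatorname{ad}\g}$, where $E=\Ext^p_U(X,U)$ is a non-zero object of $\mathcal H$.

Let $E'$ be a simple quotient of $E$. Let $Y$ be the ad-finite part of its dual space, with the action $(ufu')(e)=f(u'eu)$. Since $E'$ has finite multiplicities, $Y$ is a simple object of $\mathcal H$, whose left and right annihilators are those of $E'$ interchanged. Evaluation is a non-zero ad-invariant functional on $E\otimes_UY$, so $(E\otimes_UY)^{\operatorname{ad}\g}\ne0$. Finally, (D3) and (D1) give $\GK Y=\GK E'\le\GK E\le\dim\g-p$.
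\end{proof}

The thick category $\Oinf$ consists of the finitely generated $U$-modules which are locally $U(\fb_+)$-finite. Its objects have finite length and finite-dimensional generalized weight spaces.

\begin{corollary}\label{corO}
Let $0\ne X\in\Oinf$. Then $p=\pd_{\Oinf}X$ is finite and $p\ge\dim\g-\delta(X)$. Moreover, there is a weight $\nu$ with $\Ext^p_{\Oinf}(X,L(\nu))\ne0$ and $p\le\dim\g-\delta(L(\nu))$.
\end{corollary}

\begin{proof}
The category $\Oinf$ decomposes according to the cosets of the weight lattice, and we may assume that $X$ lies in one summand. Choose a regular dominant weight $\mu$ in the corresponding coset. By Soergel's version \cite{So} of the equivalence of \cite{BG}, see also \cite[Section~5]{MS}, this summand is equivalent to the summand of $\mathcal H$ on which $Z$ acts from the right with the generalized central character of $L(\mu)$. Under this equivalence, $L(\nu)$ corresponds to a simple bimodule with left annihilator $I(\nu)$. By (D3), that bimodule has Gelfand--Kirillov dimension $\delta(L(\nu))$. Hence the bimodule corresponding to $X$ has dimension at most $\delta(X)$. The claims now follow from Proposition~\ref{propH} and (D1).
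\end{proof}

\section{Gelfand--Zeitlin modules}\label{sGZ}

\subsection{The category of Gelfand--Zeitlin modules}

Let $\g=\mathfrak{gl}_n$. The Gelfand--Zeitlin subalgebra $\Gamma\subset U$ is generated by the centers of $U(\mathfrak{gl}_1)\subset\dots\subset U(\mathfrak{gl}_n)$. The category $\GZ$ consists of the finitely generated, locally $\Gamma$-finite $U$-modules.

A \emph{tableau} is a complex array $x=(x_{ki})_{1\le i\le k\le n}$, and its row $n$ is called the \emph{top row}. We identify $\Gamma$ with the polynomial functions on tableaux which are invariant under $G=S_1\times\dots\times S_n$. Thus $x$ defines a maximal ideal $\m_x$ of $\Gamma$. For a maximal ideal $\m$ and a module $M$, let $M_\m$ be the space of vectors killed by a power of $\m$. We say that $x$ \emph{occurs} in $M$ if $M_{\m_x}\ne0$.

The normalization is as follows. The central character of $L(\nu)$ is given by the top row $\ell(\nu)=(\nu_i-i+1)_i$. If $\nu\in\Z^n$ is weakly decreasing, then $L(\nu)$ has a $\Gamma$-eigenbasis indexed by the integer arrays $(y_{ki})$ with top row $\nu$ and
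\begin{equation}\label{betw}
y_{k+1,i}\ge y_{ki}\ge y_{k+1,i+1}.
\end{equation}
The corresponding tableaux are given by $x_{ki}=y_{ki}-i+1$.

Let $\varepsilon_{ki}$ be the unit tableaux. We need the following facts.
\begin{enumerate}[(G1)]
\item $\Gamma$ is a Harish-Chandra subalgebra of $U$. The elements $e_{k,k+1}$ and $e_{k+1,k}$ map $M_{\m_x}$ into the sum of the spaces $M_{\m_{x\pm\varepsilon_{ki}}}$, $1\le i\le k$, see \cite{DFO}.
\item $\Gamma$ is maximal commutative, and $U$ is free over $\Gamma$ on both sides, see \cite{Ov,FO}.
\item For $M\in\GZ$, all spaces $M_\m$ are finite-dimensional. For simple $M$, their dimensions are at most $1!\,2!\cdots(n-1)!$, see \cite[Corollary~5.3]{FO}.
\end{enumerate}

Let $\Omega$ be an equivalence class of tableaux under $G$ and the shifts by $\pm\varepsilon_{ki}$ with $k<n$. It is determined by the top row, up to order, together with the numbers $v^c_k$. Let $\GZ_\Omega$ consist of the modules in $\GZ$ in which only tableaux from $\Omega$ occur. By (G1), we have $\GZ=\bigoplus_\Omega\GZ_\Omega$, and $U/U\m_x^r\in\GZ_\Omega$ for $x\in\Omega$ and $r\ge1$.

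\subsection{Lying over and blocks}

For $J=0$, the first claim below is known, see \cite{Ov,FO}. The second claim is included to make sure that the categories $\GZ_\Omega$ are exactly the blocks.

\begin{proposition}\label{lying}
\begin{enumerate}[$(i)$]
\item Let $J$ be a two-sided ideal of $U$ and $\m$ a maximal ideal of $\Gamma$ containing $J\cap\Gamma$. Then there is a simple $L\in\GZ$ with $JL=0$ and $L_\m\ne0$.
\item Each category $\GZ_\Omega$ is non-zero and indecomposable.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a maximal ideal $\m$ and let $\widehat\Gamma$ be the $\m$-adic completion of $\Gamma$. For a subquotient $B$ of the $\Gamma$-bimodule $U$, put $\widehat B=B\otimes_\Gamma\widehat\Gamma$. By (G1), $\widehat B$ is a union of subbimodules which are finitely generated over $\widehat\Gamma$. On each of these, $\Gamma\otimes\widehat\Gamma$ acts through a finite commutative $\widehat\Gamma$-algebra, and such an algebra is a product of local rings. We obtain a decomposition
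\[
\widehat B=\bigoplus_{\m'}\widehat B(\m'),\qquad \widehat B(\m')/\widehat B(\m')\m^r\cong(B/B\m^r)_{\m'},
\]
indexed by the maximal ideals of $\Gamma$. Each functor $B\mapsto\widehat B(\m')$ is exact. By (G2), the $\widehat\Gamma$-module $\widehat U(\m')$ is projective, hence free by Kaplansky's theorem. By (G3), its rank is finite. Therefore all $\widehat B(\m')$ are finitely generated over $\widehat\Gamma$.

$(i)$ Suppose $J+U\m=U$. By Nakayama's lemma, all summands of $\widehat{U/J}$ vanish. By flatness, $\big(\Gamma/(J\cap\Gamma)\big)\otimes_\Gamma\widehat\Gamma=0$, which contradicts $J\cap\Gamma\subset\m$. So $U/(J+U\m)\ne0$, and we take for $L$ any of its simple quotients.

$(ii)$ The category is non-zero by $(i)$. Suppose $\GZ_\Omega=\mathscr B'\oplus\mathscr B''$, and let $\m=\m_x$ with $x\in\Omega$. Let $e_r$ be the $\mathscr B'$-component of $1\in U/U\m^r$. The projection to $\mathscr B'$ commutes with all homomorphisms, in particular with right multiplication by $\Gamma$. Hence the $e_r$ define an element $e\in\widehat U(\m)$ which commutes with $\Gamma$. By (G2), $\Gamma$ is the kernel of the right $\Gamma$-linear map $u\mapsto([\gamma_j,u])_j$, where $\gamma_j$ runs through finitely many generators of $\Gamma$. By flatness, $e\in1\otimes\widehat\Gamma$. So $e_1$ is a scalar multiple of $1$, and $U/U\m_x$ lies in one of the two summands.

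Let $k<n$ and $B=\Gamma e_{k,k+1}\Gamma$. As $B$ is a cyclic $\Gamma\otimes\Gamma$-module, the condition
\[
B\ne\m_{x+\varepsilon_{ki}}B+B\m_x
\]
is Zariski closed in $x$. It holds whenever $e_{k,k+1}$ has a non-zero matrix coefficient from $x$ to $x+\varepsilon_{ki}$ in a finite-dimensional simple module. By the Gelfand--Zeitlin formulae, such $x$ are Zariski dense. So the condition holds for all $x$. For $\m=\m_x$ and $\m'=\m_{x+\varepsilon_{ki}}$ we get $0\ne\widehat B(\m')\subset\widehat U(\m')$, and thus $\Hom_U(U/U\m',U/U\m)\ne0$.

Consequently, all $U/U\m_x$ with $x\in\Omega$ lie in the same summand. Every non-zero object of $\GZ_\Omega$ receives a non-zero map from one of them, so the other summand is zero.
\end{proof}

\subsection{Frozen entries}

Let $\kappa=(\kappa_1,\dots,\kappa_s)$ be a composition of $n$ with positive parts. It cuts $\{1,\dots,n\}$ into $s$ consecutive \emph{segments}. Call a weight \emph{$\kappa$-constant} if it is constant on each segment. Call a position $(k,i)$ \emph{frozen of type $b$} if $i$ and $i+n-k$ both lie in the $b$-th segment, and \emph{free} if it is not frozen of any type. Row $k$ has $\max(\kappa_b-n+k,0)$ frozen positions of type $b$. The number of free positions is
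\[
d(\kappa)=\binom n2-\sum_b\binom{\kappa_b}2 .
\]
Let $\mathbb L_\kappa$ be the vector space of tableaux in which frozen entries of the same type are equal. For a weakly decreasing $\nu\in\Z^n$, define
\[
J_{\kappa,\nu}=\bigcap_tI(\nu+t),
\]
where $t\in\Z^n$ runs through all weakly decreasing $\kappa$-constant weights. The next lemma is related to the quantized minors of \cite{Os} and to the modules constructed in \cite{FRZ}, but it only requires the branching rule \eqref{betw}.

\begin{lemma}\label{frozen}
Let $J=J_{\kappa,\nu}$, and let $x^0$ be the tableau with $x^0_{ki}=\nu_i-i+1$.
\begin{enumerate}[$(i)$]
\item If $x\in x^0+\mathbb L_\kappa$, then $J\cap\Gamma\subset\m_x$.
\item There is a finite set $F$ of integer tableaux with top row $\ell(\nu)$ such that $J\cap\Gamma\subset\m_x$ implies $x\in G(F+\mathbb L_\kappa)$.
\item We have $J\subset I(\nu+t)$ for every $\kappa$-constant $t\in\C^n$.
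\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of tableaux of the basis vectors of the modules $L(\nu+t)$ used to define $J$. Then $J\cap\Gamma$ consists of the $G$-invariant polynomials vanishing on $\Sigma$. So $J\cap\Gamma\subset\m_x$ if and only if $Gx$ meets the Zariski closure of $\Sigma$.

$(i)$ The real $y\in\mathbb L_\kappa$ satisfying \eqref{betw} form a cone. If $(k,i)$ is frozen, then \eqref{betw} holds identically on $\mathbb L_\kappa$. Take a weakly decreasing $\kappa$-constant $t$ with $s$ distinct values, and let $y_{ki}$ be the mean of $t_i,\dots,t_{i+n-k}$. Then $y\in\mathbb L_\kappa$, and both inequalities in \eqref{betw} are strict for all free $(k,i)$. Hence the cone has non-empty interior, and its integer points are Zariski dense in $\mathbb L_\kappa$. For each such point $y$ we have $x^0+y\in\Sigma$.

$(ii)$ If $y$ satisfies \eqref{betw} and has top row $\nu+t$, then $\nu_{i+n-k}\le y_{ki}-t_i\le\nu_i$ for every frozen position $(k,i)$. Hence $\Sigma\subset F+\mathbb L_\kappa$ for a suitable $F$, and the latter set is closed.

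$(iii)$ An element $u$ lies in $I(\nu')$ if and only if the Harish-Chandra projection of $UuU$ to $U(\h)$ vanishes at $\nu'$. This is a closed condition on $\nu'$, and the weights $t$ in the definition of $J$ are dense among all $\kappa$-constant weights.
\end{proof}

Suppose that a family of partitions $\sigma^c$ of the numbers $v_n^c$ is given, and that $\kappa$ lists the column lengths of all the $\sigma^c$. Then $d(\kappa)=\binom n2-\sum_c\mathbf a(\sigma^c)$. Furthermore, the number of frozen positions in row $k$ whose type is a column of $\sigma^c$ equals
\begin{equation}\label{count}
\sum_{j>n-k}\sigma^c_j .
\end{equation}
This is the origin of the inequalities in \eqref{adm}.

\subsection{The minimal Gelfand--Kirillov dimension in a block}

\begin{proposition}\label{minGK}
The minimal Gelfand--Kirillov dimension of a simple object of $\GZ_\Omega$ is $\binom n2-\sum_c\mathbf a(\pi^c)$.
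\end{proposition}

\begin{proof}
\emph{Upper bound.} Since $\pi^c\trianglerighteq p^c$, there is a semistandard Young tableau of shape $\pi^c$ and content $p^c$. Its columns split the top row entries of class $c$ into sets of pairwise distinct numbers. List all these sets, for all $c$, one after another and each in decreasing order. Let $\kappa$ record their sizes. The resulting sequence has the form $\ell(\nu+t)$, with $\nu\in\Z^n$ weakly decreasing and $t\in\C^n$ $\kappa$-constant.

Consider the tableaux in $x^0+\mathbb L_\kappa$ with this top row. By \eqref{count} and \eqref{adm}, at most $v_k^c$ of their frozen entries in row $k$ lie in $c$. The free entries are arbitrary, so we can choose them to obtain a tableau $x\in\Omega$. By Lemma~\ref{frozen}$(i)$ and Proposition~\ref{lying}$(i)$, there is a simple $L\in\GZ_\Omega$ with $J_{\kappa,\nu}L=0$ in which $x$ occurs.

By Lemma~\ref{frozen}$(ii)$, the tableaux with the top row of $x$ which occur in $L$ lie in finitely many affine subspaces of dimension $d(\kappa)$. Take $0\ne v\in L_{\m_x}$. By (G1), a word of length at most $r$ in the generators $e_{kk}$, $e_{k,k+1}$, $e_{k+1,k}$ sends $v$ into the sum of the spaces $L_{\m_{x+z}}$, where $z$ is an integer tableau with zero top row and with entries bounded by $r$ in absolute value. Only $O(r^{d(\kappa)})$ of these spaces are non-zero, and their dimensions are bounded by (G3). Hence
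\[
\GK L\le d(\kappa)=\binom n2-\sum_c\mathbf a(\pi^c).
\]
(For the general relation between support and growth, see \cite[Lemma~4.11]{KWWY}.)

\emph{Lower bound.} Let $L\in\GZ_\Omega$ be simple. Choose $\lambda$ so that $\ell(\lambda)$ lists the top row class by class, each class in weakly decreasing order. Then $\lambda$ is dominant and $W_{[\lambda]}=\prod_cS_{v_n^c}$. By (P1), $\Ann L=I(w\cdot\lambda)$ for some $w\in D_\lambda$. Let $\sigma^c$ be the Robinson--Schensted shape of the $c$-component of $ww_0$, where the identity has one row. Recall that the two-sided cells of a symmetric group are the fibres of the shape, and that Lusztig's function takes the value $\mathbf a(\sigma)$ on the cell of shape $\sigma$. By (D2) and (D4),
\[
\GK L\ge\binom n2-\sum_c\mathbf a(\sigma^c).
\]
As $\mathbf a$ reverses the dominance order, it suffices to show that each $\sigma^c$ is $c$-admissible.

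The element $ww_0$ is shortest in its coset modulo $w_0W_\lambda w_0$. So its $c$-component is a concatenation of increasing runs whose lengths are the parts of $p^c$. By Greene's theorem, $\sigma^c\trianglerighteq p^c$.

To prove the remaining inequalities, we move to another primitive ideal attached to the same two-sided cell. Let $\kappa$ list the column lengths of the $\sigma^c$, with the classes in the same order as for $\lambda$. Choose a $\kappa$-constant $t^0\in\lambda+\Z^n$ whose values on consecutive segments of the same class increase by more than $2n$. Call a set of the form $\{z,z-1,\dots,z-q\}$ a \emph{string}. The entries of $\ell(t^0)$ are distinct, and they form exactly $s$ maximal strings, one for each segment.

We have $t^0=y\cdot\mu$, where $\mu\in\lambda+\Z^n$ is regular dominant and $yw_0$ is the longest element of the Young subgroup of type $\kappa$. The elements $yw_0$ and $ww_0$ have the same shapes. Hence $w$, $y$ and $y^{-1}$ lie in one two-sided cell. In type $A$, a left cell and a right cell inside the same two-sided cell always intersect. So, after changing $w$ within its left cell, we may assume that $w^{-1}$ lies in the left cell of $y$. Now (P1) and (P2) provide a simple Harish-Chandra bimodule $X$ with right annihilator $\Ann L$ and left annihilator $I(t^0)$.

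By Lemma~\ref{nonzero}, $M=X\otimes_UL$ is non-zero. It is a quotient of $V\otimes L$ for a finite-dimensional module $V$ with integer weights. By Kostant's theorem \cite{Ko}, tensoring with $V$ preserves local finiteness over the center of $U(\mathfrak{gl}_k)$ and shifts central characters by weights of $V$. Applying this for each $k$, we find that $M\in\GZ$, and that all tableaux occurring in $M$ have the same numbers $v_k^c$ as $\Omega$.

Let $x$ be such a tableau. By Lemma~\ref{frozen}$(iii)$, the ideal $J_{\kappa,0}\subset I(t^0)$ kills $M$. By Lemma~\ref{frozen}$(ii)$, we may therefore assume $x\in F+\mathbb L_\kappa$. Then the top row of $x$ is $\ell(t)$ for some $\kappa$-constant $t$, and it is a permutation of $\ell(t^0)$. The $s$ segments of $\ell(t)$ are strings which partition a set having exactly $s$ maximal strings. So they coincide, up to order, with the segments of $\ell(t^0)$. Each frozen entry of $x$ is congruent modulo $\Z$ to the entries of its segment. By \eqref{count}, we conclude that $v^c_k\ge\sum_{j>n-k}\sigma^c_j$.
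\end{proof}

\subsection{The global dimension of blocks of $\GZ$}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Transposition of matrices gives an anti-automorphism of $U$ fixing $\Gamma$ pointwise. We use it to regard right modules as left modules. We claim that
\begin{equation}\label{dual}
\Ext^j_U(M,U)\in\GZ_\Omega\qquad\text{for all }M\in\GZ_\Omega\text{ and all }j.
\end{equation}
Choose an exact sequence $0\to K\to P\to M\to0$ in $\GZ_\Omega$ with $P=U\otimes_\Gamma V$, where $V$ is a finite-dimensional $\Gamma$-submodule of $M$. By (G2), $\Ext^j_U(P,U)\cong\Ext^j_\Gamma(V,\Gamma)\otimes_\Gamma U$, and this lies in $\GZ_\Omega$. Since $\GZ_\Omega$ is a Serre subcategory of $U\Mod$, the exact sequence
\[
\Ext^{j-1}_U(K,U)\to\Ext^j_U(M,U)\to\Ext^j_U(P,U)
\]
proves \eqref{dual} by induction on $j$.

Let $0\ne M\in\GZ_\Omega$, $p=\pd_UM$ and $E=\Ext^p_U(M,U)$. By \eqref{top}, \eqref{dual} and (G3), there is a maximal ideal $\m$ with
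\[
\Ext^p_U(M,U/U\m)\cong E/E\m\ne0 .
\]
As $\GZ$ is extension full in $U\Mod$, we obtain $\pd_{\GZ}M=p$.

Let $d$ be the minimal Gelfand--Kirillov dimension of a simple object of $\GZ_\Omega$. By \eqref{dual} and (D1), we have $d\le\GK E\le n^2-p$. Thus $\gld(\GZ_\Omega)\le n^2-d$. Conversely, by (D1), a module of Gelfand--Kirillov dimension $d$ has projective dimension at least $n^2-d$. It remains to insert the value of $d$ from Proposition~\ref{minGK}.
\end{proof}

\begin{example}
If all entries of the tableau are integers, then $v^{\Z}_k=k$ and $\pi^{\Z}=p^{\Z}$. For $\mathfrak{gl}_4$, the integral blocks with top row multiplicities $(1^4)$, $(2,1,1)$, $(2,2)$, $(3,1)$ and $(4)$ therefore have global dimensions $16$, $13$, $12$, $11$ and $10$.

In general, the global dimension of a block equals $n^2$ exactly when the block contains a non-zero finite-dimensional module. It exceeds $\frac{n(n+1)}2$ exactly when $(v_n^c-1,1)$ is a $c$-admissible partition for some $c$. This means that some class contains two different entries of row $n$ and an entry of row $n-1$.
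\end{example}

\section{Whittaker modules}\label{sW}

\subsection{The category of Whittaker modules}

Let $\g$ be semi-simple. The category $\W$ consists of the finitely generated $U$-modules which are locally finite over $ZU(\n_+)$. Its objects have finite length, and $\W=\bigoplus_{\m,\chi}\W_{\m,\chi}$, see \cite{McD,MS}. Here $\m$ runs through the maximal ideals of $Z$ and $\chi$ through the characters of $U(\n_+)$, and both $\m$ and $\ker\chi$ act locally nilpotently on $\W_{\m,\chi}$. Put $\W_\chi=\bigoplus_\m\W_{\m,\chi}$.

For non-integral $\m$, the category $\W_{\m,\chi}$ may decompose further. By a \emph{block} we mean any non-zero direct summand of some $\W_{\m,\chi}$. This covers both the indecomposable summands and the blocks in the sense of \cite{CM2}.

Let $\mathfrak l$ be the Levi subalgebra determined by the simple root vectors on which $\chi$ does not vanish. A weight $\nu$ is \emph{$\chi$-antidominant} if $\langle\nu+\rho,\alpha^\vee\rangle\notin\Z_{>0}$ for all positive roots $\alpha$ of $\mathfrak l$. To each weight $\nu$ one associates a standard module $M(\nu,\chi)\in\W_\chi$ with simple top $L(\nu,\chi)$. Every simple object of $\W_\chi$ is isomorphic to $L(\nu,\chi)$ for some $\chi$-antidominant $\nu$, see \cite{McD,MS}.

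For $X\in\Oinf$, let $\overline X$ be the product of the generalized weight spaces of $X$. Let $\mathrm BX\subset\overline X$ be the $U$-submodule of vectors killed by a power of $\ker\chi$. This functor was introduced, on $\mathcal O$, by Backelin. He proved in \cite[Proposition~6.9]{Ba} that
\begin{equation}\label{back}
\mathrm BM(\nu)\cong M(\nu,\chi),\qquad
\mathrm BL(\nu)\cong\begin{cases}L(\nu,\chi)&\text{if $\nu$ is $\chi$-antidominant,}\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{An exact adjoint pair}

For regular integral blocks of $\mathcal O$, adjoints of $\mathrm B$ were obtained in \cite{AB} from the equivalences of \cite{MS}. We need an exact left adjoint for all central characters. It exists on the thick category and is a variant of the Casselman--Jacquet functor.

\begin{proposition}\label{adj}
The functor $\mathrm B\colon\Oinf\to\W_\chi$ is exact and has an exact left adjoint $\mathrm J$. Moreover, $\Ann X\subset\Ann\mathrm BX$ and $\Ann N\subset\Ann\mathrm JN$ for all $X\in\Oinf$ and $N\in\W_\chi$.
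\end{proposition}

\begin{proof}
For a solvable Lie algebra $\fa$, the functor sending $M$ to the $\fa$-finite part of $M^*$ is exact on finitely generated $U(\fa)$-modules. Indeed, let $M'\subset M$. An $\fa$-finite functional on $M'$ factors through a finite-dimensional quotient $V$. The injective hull of $V$ is locally finite by \cite{Do,Da}. So $M'\to V$ extends to a map from $M$ to a finite-dimensional module containing $V$, and the functional extends to an $\fa$-finite one on $M$.

For $X\in\Oinf$, let $X^\circledast$ be the direct sum of the duals of its generalized weight spaces. This gives an anti-equivalence from $\Oinf$ to the category $\Oinf_r$ of finitely generated, locally $\fb_-$-finite right $U$-modules. We have $\overline X=(X^\circledast)^*$, and $X^\circledast$ is finitely generated over $U(\n_+)$. As $\n_+$ is nilpotent, $\mathrm BX$ is a natural direct summand of the $\n_+$-finite part of $\overline X$. So $\mathrm B$ is exact. By \eqref{back}, it takes values in $\W_\chi$.

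Any $N\in\W_\chi$ is finitely generated over $U(\fb_-)$. Hence the $\fb_-$-finite part $N^\circ$ of $N^*$, which is a right $U$-module, is an exact functor of $N$. We check that $N^\circ\in\Oinf_r$. The $U(\h)$-module $N/\n_-N$ is finitely generated. It is killed by the image, under the Harish-Chandra homomorphism, of an ideal of finite codimension in $Z$. So it is finite-dimensional. Further, $\n_-^rN/\n_-^{r+1}N$ is a quotient of $\n_-^{\otimes r}\otimes N/\n_-N$, and $N^\circ=\bigcup_r(N/\n_-^rN)^*$ by Lie's theorem. Thus the generalized weight spaces of $N^\circ$ are finite-dimensional. As $N^\circ$ is killed by an ideal of finite codimension in $Z$, only finitely many simple objects of $\Oinf_r$ occur in it, each with finite multiplicity. So $N^\circ$ has finite length.

Define $\mathrm JN\in\Oinf$ by $(\mathrm JN)^\circledast=N^\circ$. We have natural isomorphisms
\[
\Hom_U(\mathrm JN,X)\cong\Hom_U(X^\circledast,N^\circ)=\Hom_U(X^\circledast,N^*)\cong\Hom_U(N,\overline X)=\Hom_U(N,\mathrm BX).
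\]
The claim on annihilators holds since both functors are built from duals and submodules.
\end{proof}

\subsection{The global dimension of blocks of $\W$}

\begin{proof}[Proof of Theorem~\ref{thmC}]
An adjunction between exact functors extends to all extension groups, see \cite[Subsection~2.4]{CM2}. So Proposition~\ref{adj} gives
\begin{equation}\label{extadj}
\Ext^i_{\W}(N,\mathrm BX)\cong\Ext^i_{\Oinf}(\mathrm JN,X)\qquad\text{for }N\in\W_\chi,\ X\in\Oinf .
\end{equation}
All objects have finite length, and every simple object of $\W_\chi$ is of the form $\mathrm BL(\nu)$. Hence, for $N\ne0$, we have $\mathrm JN\ne0$ and $\pd_{\W}N=\pd_{\Oinf}\mathrm JN$.

If $\nu$ is $\chi$-antidominant, then the counit $\mathrm{JB}L(\nu)\to L(\nu)$ is non-zero and thus surjective. Therefore
\[
I(\nu)\subset\Ann L(\nu,\chi)\subset\Ann\mathrm{JB}L(\nu)\subset I(\nu).
\]
By (D4), we obtain
\begin{equation}\label{delta}
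\dim\g-\delta(L(\nu,\chi))=\dim\g-\delta(L(\nu))=\dim\h+2\mathbf a(w_\nu).
\end{equation}
This proves the second equality of the theorem.

Let $0\ne N\in\mathscr B$ and $p=\pd_{\W}N$. By Corollary~\ref{corO}, there is $\nu$ with $\Ext^p_{\Oinf}(\mathrm JN,L(\nu))\ne0$ and $p\le\dim\g-\delta(L(\nu))$. By \eqref{extadj} and \eqref{back}, $\nu$ is $\chi$-antidominant and $L(\nu,\chi)\in\mathscr B$. With \eqref{delta}, this gives $\gld(\mathscr B)\le\dim\g-\min_L\delta(L)$. Conversely, for every simple $L\in\mathscr B$, Corollary~\ref{corO} gives
\[
\pd_{\W}L=\pd_{\Oinf}\mathrm JL\ge\dim\g-\delta(\mathrm JL)\ge\dim\g-\delta(L).\qedhere
\]
\end{proof}

\begin{corollary}
A block of $\W$ has global dimension $\dim\g$ if and only if it contains a non-zero finite-dimensional module. A block with only one simple object has global dimension $\dim\h$.
\end{corollary}

\begin{proof}
The first claim holds since $\delta(L)=0$ if and only if $L$ is finite-dimensional. Suppose that $L(\nu,\chi)$ is the only simple object of $\mathscr B$. Then the indecomposable module $M(\nu,\chi)$ lies in $\mathscr B$. The Verma module $M(\nu)$ contains $L(\nu')$ for an antidominant weight $\nu'$. Applying $\mathrm B$, we get $L(\nu',\chi)\in\mathscr B$, so this is the unique simple object. As $w_{\nu'}$ is the identity, the claim follows from Theorem~\ref{thmC} and \eqref{delta}.
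\end{proof}

\begin{example}
Let $\g=\mathfrak{sl}_n$ and let $\m$ be the central character of $L(\lambda)$, with $\lambda$ integral. Let $p$ be the partition formed by the multiplicities of the coordinates of $\lambda+\rho$, and $q$ the partition formed by the block sizes of $\mathfrak l$. The $\chi$-antidominant weights $\nu$ with central character $\m$ correspond to the non-negative integer matrices with row and column sums given by $p$ and $q$. The shape of $w_\nu$ is the Robinson--Schensted--Knuth shape of the matrix. The shapes which occur are exactly those dominating both $p$ and $q$. Hence
\[
\gld(\W_{\m,\chi})=n-1+2\,\mathbf a(p\vee q),
\]
where $p\vee q$ is the join in the dominance order.
\end{example}

\end{document}
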